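\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\sd}{\mathbin{\triangle}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{On sets defining a subcubic number of ordinary planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $S$ consist of $n$ points of real three-dimensional space, no three on a line, and suppose that at most $Kn^2$ planes meet $S$ in exactly three points, where $K\ge 1$. We prove that $S$ differs in $O(K)$ points from a coset on an elliptic or acnodal quartic, a prism, an anti-prism or a planar set. No relation between $K$ and $n$ is assumed, whereas the widest range known before was $K=o(n^{1/7})$. For $K=o(n)$ the difference is at most $(8+o(1))K$, and the constant $8$ is best possible. We also remove the restriction on $K$ from the structure theorems for ordinary hyperplanes in all higher dimensions and for ordinary circles.
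\end{abstract}

\maketitle

\section{Introduction}

Green and Tao \cite{GT} described the sets of $n$ points in the real plane which span at most $Kn$ {\em ordinary lines}, that is, lines through exactly two of the points. Their full classification requires $n\ge\exp\exp(CK^C)$.

Ball \cite{Ball} took up the corresponding question in the real projective space $\PG_3(\R)$. Let $S$ be a set of $n$ points with no three collinear, and call a plane {\em ordinary} if it contains exactly three of them. Ball showed that if there are fewer than $Kn^2$ ordinary planes and $K=o(n^{1/7})$, then all but $O(K)$ points of $S$ lie on two distinct quadrics. Lin and Swanepoel \cite{LS1} identified $S$ itself, up to $O(K)$ points, in the smaller range $n\ge CK^8$. The extensions to four dimensions by Ball and Jimenez \cite{BJ}, and to all dimensions by Lin and Swanepoel \cite{LS2}, have the exponents $\frac17$ and $\frac18$ respectively. All of these results rest on the intermediate structure theorem \cite[Proposition 5.3]{GT}, whose error terms are powers of $K$.

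Since $S$ spans at most $\binom n3$ planes, the question is meaningful until $K$ has order $n$. In this article we answer it in the whole range. The main results are the following three theorems, in which $\sd$ denotes symmetric difference.

\begin{theorem}\label{main}
There is an absolute constant $C$ with the following property. Let $K\ge1$ and let $S$ be a set of $n$ points in $\PG_3(\R)$, no three collinear, with at most $Kn^2$ ordinary planes. Then $|S\sd X|\le CK$, where $X$ is one of the following.
\begin{enumerate}
\item[(i)] A closed coset on an elliptic or acnodal quartic curve.
\item[(ii)] A prism or an anti-prism.
\item[(iii)] The intersection of $S$ with a plane.
\end{enumerate}
\end{theorem}

In cases (i) and (ii), $X$ lies on a curve which is the intersection of two quadrics. The next theorem gives a converse, together with the exact constant. In particular, $S$ spans $o(n^3)$ ordinary planes if and only if it differs in $o(n)$ points from one of the examples.

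\begin{theorem}\label{detailed}
In Theorem~\ref{main}, suppose that $K=o(n)$, and put $a=|S\setminus X|$ and $b=|X\setminus S|$. Then $S$ spans $(1+o(1))wn^2$ ordinary planes, where in the three cases
$$
\mathrm{(i)}\ \ w=\frac12+\frac a2+\frac b6,\qquad
\mathrm{(ii)}\ \ w=\frac14+\frac a2-\frac{a_1+a_2}8+\frac b8,\qquad
\mathrm{(iii)}\ \ w=\frac a2 .
$$
Here $a_1$ and $a_2$ count the points of $S\setminus X$ in the two base planes of $X$. Consequently $|S\sd X|\le(8+o(1))K$, and $8$ cannot be replaced by a smaller constant.
\end{theorem}

In $\PG_d(\R)$, a hyperplane is {\em ordinary} if it contains exactly $d$ points of $S$.

\begin{theorem}\label{higher}
For each $d\ge4$ there is a constant $C_d$ with the following property. Let $K\ge1$ and let $S$ be a set of $n$ points in $\PG_d(\R)$, any $d$ of which span a hyperplane, with at most $Kn^{d-1}$ ordinary hyperplanes. Then $S$ differs in at most $C_dK$ points from a subset of a hyperplane, or from a closed coset on an elliptic or acnodal curve of degree $d+1$.
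\end{theorem}

Unlike \cite{LS2}, we do not keep track of the dependence on $d$.

From Green and Tao we take the fact that the dual of a planar set with few ordinary lines is mostly a triangular grid, each strip of which comes from a cubic curve. From Ball we take the idea of projecting $S$ from its own points and working along a line common to two of the dual planes. The passage from projections back to a space curve follows Lin and Swanepoel. When $K$ is a small multiple of $n$, one is only guaranteed strips of bounded length, so each cubic accounts for a bounded number of points. The main new step, Theorem~\ref{rich}, applies the cutting lemma at a rapidly increasing sequence of scales to pass from these local curves to one which contains a positive proportion of the points. It does not apply to cubics consisting of three lines. In space these can be avoided, but in the plane they cannot, and we do not remove the restriction on $K$ from the planar theorem of Green and Tao.

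Throughout, implied constants depend at most on the dimension, unless we say otherwise. In a hypothesis $1\le K\le cn$, the constant $c>0$ is taken small enough in terms of all the other constants; this also forces $n$ to be large. Irreducible always means irreducible over $\C$. We write $S_p$ for the projection of $S\setminus\{p\}$ from $p\in S$. It has $n-1$ points, and its ordinary hyperplanes correspond to the ordinary hyperplanes of $S$ through $p$.

\section{The prism, the anti-prism and the closed cosets}\label{examples}

Let $m\ge3$ and $\theta_k=2\pi k/m$, and consider the $n=2m$ points
$$
(\cos\theta_k,\sin\theta_k,0,1),\qquad(\cos(\theta_k+\epsilon),\sin(\theta_k+\epsilon),1,0),\qquad k=0,\ldots,m-1.
$$
A projective image of this set is a {\em prism} if $\epsilon=0$ and an {\em anti-prism} if $\epsilon=\pi/m$. The planes of the two polygons are its {\em base planes}. The points lie on the quadrics $X_3X_4=0$ and $X_1^2+X_2^2=X_3^2+X_4^2$.

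The chords of both polygons meet the common line of the base planes in the same $m$ points. Each of these lies on $\frac12m+O(1)$ chords of either polygon. The lines joining these $m$ points to a given vertex are the $m-1$ chords through the vertex and the tangent to the circumscribed circle. A plane spanned by the set, other than a base plane, therefore contains a chord of one polygon and a chord or tangent of the other. It follows that there are $\frac14n^2+O(n)$ ordinary planes, and that each point is on $O(n)$ ordinary planes and on $\frac18n^2+O(n)$ four-point planes.

The planar relative of the prism is the {\em B\"or\"oczky set}. This is a projective image of $R\cup D$, where $R$ is the vertex set of a regular $m$-gon and $D$ is the set of $m$ points at infinity on its chords.

Now let $d\ge2$ and let $\gamma$ be an irreducible real curve of degree $d+1$ and arithmetic genus one, which spans $\PG_d$ and has a smooth real point $o$. We recall some classical facts; see \cite[Section 3]{LS2}. The curve is smooth ({\em elliptic}) or has a single singular point, which is an acnode, a crunode or a cusp. For $d=2$ these curves are the irreducible cubics, and for $d=3$ they are intersections of two quadrics. The map $x\mapsto[x-o]\in\mathrm{Pic}^0(\gamma)$ makes the set $\gamma^\circ$ of smooth real points into an abelian group. There is an element $\kappa$ such that $d+1$ points of $\gamma^\circ$, counted with multiplicity, form a hyperplane section if and only if their sum is $\kappa$. The group has a finite subgroup of order greater than two only in the elliptic and acnodal cases. In the acnodal case, normalisation identifies $\gamma^\circ$ with $\PG_1(\R)$, and the translations with the real projectivities fixing each of the two conjugate points above the acnode.

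A {\em closed coset} is a set $X=x+H$ on an elliptic or acnodal curve of this kind, where $H$ is a finite subgroup and $(d+1)x-\kappa\in H$. Thus the hyperplane through $d$ points of $X$ meets the curve only in points of $X$. For $d=3$ and $|X|=n$, the ordinary planes correspond to the solutions of $2y_1+y_2+y_3=\kappa$ in distinct points of $X$. There are $\frac12n^2+O(n)$ such planes, and each point is on $O(n)$ ordinary planes and on $\frac16n^2+O(n)$ four-point planes.

\section{Euler's formula and the triangular grid}

The material in this section is due to Melchior \cite{Mel} and to Green and Tao \cite[Sections 3--5]{GT}.

Let $P$ be a set of $N\ge6$ points in $\PG_2(\R)$, not all collinear. The dual lines $x^*$, $x\in P$, cut out a graph $\Gamma(P)$ in the dual plane. A vertex $v$ of degree $2k$ is dual to a line containing exactly $k$ points of $P$, which we call the {\em points of $v$}.

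A vertex is {\em good} if it and all its neighbours have degree six and the six faces around it are triangles. It is {\em very good} if it and all its neighbours are good. For $x\in P$, let $\beta(x)$ be the number of vertices on $x^*$ which are not very good. A {\em run} is a path along a line $x^*$ all of whose vertices are very good. The very good vertices on $x^*$ can be partitioned into at most $\beta(x)+1$ runs.

\begin{lemma}\label{euler}
If $P$ spans $t_2$ ordinary lines then $\sum_{x\in P}\beta(x)=O(t_2)$.
\end{lemma}

\begin{proof}
Let $t_k$ be the number of vertices of degree $2k$ and $f_j$ the number of faces with $j$ sides. The number of edges is $\sum kt_k=\frac12\sum jf_j$, so Euler's formula in the projective plane gives
$$
t_2=3+\sum_{k\ge4}(k-3)t_k+\sum_{j\ge4}(j-3)f_j .
$$
Hence $\sum_{k\ge4}kt_k+\sum_{j\ge4}jf_j\le4t_2$. Consider the set of vertices which either do not have degree six or lie on a non-triangular face. Its total degree is $O(t_2)$. Adding to this set all its neighbours multiplies the total degree by at most seven, since the new vertices have degree six. After doing so twice, every vertex outside the set is very good.
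\end{proof}

\begin{lemma}\label{strip}
For every run there is a real cubic curve, possibly reducible, which contains all the points of all the vertices of the run.
\end{lemma}

Since our definitions differ slightly from those of \cite{GT}, a proof of Lemma~\ref{strip} is given in the {\sc Appendix}.

\section{From short runs to rich curves}

We keep the notation of the previous section. Let $M(P)$ be the largest number of points of $P$ on a real irreducible conic or cubic.

For a real number $t\ge1$, call a vertex $v$ of degree six {\em $t$-rich} if there is a real irreducible conic or cubic $\gamma$ such that
\begin{enumerate}
\item[(a)] at least two of the three points of $v$ lie on $\gamma$, and
\item[(b)] some path of at most $t$ vertices, containing $v$ and lying along one line of the arrangement, meets at least $t^{3/4}$ of the lines $y^*$ with $y\in P\cap\gamma$.
\end{enumerate}
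Let $W(t)$ be the set of $t$-rich vertices.

\begin{theorem}\label{rich}
If $t\ge18^4$ then $|W(t)|\le N\,M(P)+O(N^2t^{-1/4})$.
\end{theorem}

We will use the cutting lemma of Chazelle and Friedman \cite{CF}, in the form of \cite[Lemma 4.5.3]{Mat}. Its use to localise incidence problems goes back to Clarkson et al.\ \cite{CEGSW}.

\begin{theorem}\label{cutting}
Given $N$ lines in $\R^2$ and $1<u<N$, the plane can be subdivided into $O(N^2/u^2)$ cells, each an intersection of at most three half-planes, so that the interior of each cell meets at most $u$ of the lines.
\end{theorem}

\begin{lemma}\label{packing}
Let $Q$ be a set of at most $u$ points in the plane. Let $\gamma_1,\ldots,\gamma_k$ be distinct irreducible conics or cubics, each containing at least $s$ points of $Q$, where $s^2\ge18u$. Then $\sum_i|Q\cap\gamma_i|\le2u$.
\end{lemma}

\begin{proof}
Call the sum $I$, so that $k\le I/s$. Two of the curves share at most nine points, so the Cauchy--Schwarz inequality gives
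$$
I^2/u\le\sum_{i,j}|Q\cap\gamma_i\cap\gamma_j|\le I+9k^2\le I+I^2/(2u).
$$
Hence $I\le 2u$.
\end{proof}

\begin{lemma}\label{step}
If $t\ge18^4$ and $u=t^{5/4}<N$ then $|W(t)\setminus W(u)|=O(N^2t^{-1/4})$.
\end{lemma}

\begin{proof}
For each $v\in W(t)$, fix a curve $\gamma_v$ and a path $T_v$ as in the definition. Choose a line at infinity in the dual plane which contains no vertex, and apply Theorem~\ref{cutting}. Fix a cell $\Delta$, with interior $\Delta^\circ$, and let $Q$ be the set of $y\in P$ for which $y^*$ meets $\Delta^\circ$. Then $|Q|\le u$.

Claim 1. There are $O(tu)$ vertices $v\in W(t)\cap\Delta$ for which $T_v\not\subseteq\Delta^\circ$.

A vertex on the boundary of $\Delta$ is either a corner or an end of one of the intervals $y^*\cap\Delta^\circ$, $y\in Q$. There are at most $2u+3$ of these. If $v\in\Delta^\circ$ and $T_v$ leaves $\Delta^\circ$, then $v$ is among the first $t$ or the last $t$ vertices on one of these intervals. There are at most $2tu$ of these.

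Claim 2. At most $2u^{7/4}$ vertices $v\in W(t)$ with $T_v\subseteq\Delta^\circ$ are not $u$-rich.

If $T_v\subseteq\Delta^\circ$ then $|Q\cap\gamma_v|\ge t^{3/4}$ by (b). Since $t^{3/2}\ge18u$, Lemma~\ref{packing} applies to the distinct curves which arise in this way. For each such $v$, choose a point $y_v$ of $v$ on $\gamma_v$, and note that $y_v\in Q$. Sort these vertices into classes according to the pair $(y_v,\gamma_v)$. By Lemma~\ref{packing} there are at most $2u$ classes.

The vertices in the class $(y,\gamma)$ lie on the interval $y^*\cap\Delta^\circ$, which contains at most $u$ vertices of $\Gamma(P)$ altogether. By (a), each vertex of the class lies on a second line $z^*$ with $z\in P\cap\gamma$, and different vertices give different lines. So if the class has at least $u^{3/4}$ members, all of them are $u$-rich. The other classes contain at most $2u\cdot u^{3/4}$ vertices in total, which proves Claim 2.

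Summing over the cells,
$$
|W(t)\setminus W(u)|=O\Big(\frac{N^2}{u^2}\,(tu+u^{7/4})\Big)=O(N^2t^{-1/4}).
$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{rich}]
Put $u_0=t$ and $u_{j+1}=u_j^{5/4}$, and let $J\ge0$ be least with $u_{J+1}\ge N$. Since $u_{j+1}\ge18u_j$, the losses in Lemma~\ref{step} are dominated by a geometric series, and
$$
|W(t)|\le|W(u_J)|+O(N^2t^{-1/4}).
$$
Choose a curve for each vertex of $W(u_J)$, and let $\gamma_1,\ldots,\gamma_k$ be the distinct curves chosen. Each contains at least $u_J^{3/4}$ points of $P$, and $u_J^{3/2}\ge18u_{J+1}\ge18N$. A vertex is determined by any two of its points, so (a) and Lemma~\ref{packing} give
$$
|W(u_J)|\le\sum_i\binom{|P\cap\gamma_i|}2\le\tfrac12M(P)\cdot2N.
$$
\end{proof}

\section{The weak structure theorem}

To apply Theorem~\ref{rich} to the projections of $S$, we need a supply of vertices. The following is a routine consequence of the Szemer\'edi--Trotter theorem \cite{SzT}, which says that $N$ points in the real plane have $O(N^2/k^3+N/k)$ lines containing at least $k\ge2$ of them.

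\begin{lemma}\label{manylines}
There is a constant $\alpha_0>0$ such that the following holds for large $N$. If $P$ is a set of $N$ points in $\PG_2(\R)$, at most $2N/3$ on any line, and $B\subseteq P$ has at least $N/25$ points, then there are at least $\alpha_0N^2$ incidences between $B$ and the lines spanned by $P$.
\end{lemma}

\begin{proof}
Let $h$ be a large constant. Summing over dyadic ranges of $k$, the lines with between $h$ and $N/h$ points contain $O(N^2/h)$ pairs of points. For large $N$ there are $O(h)$ lines with more than $N/h$ points, so all but $O(h^2)$ points of $B$ lie on at most one of them. Therefore the number of pairs of distinct points $(x,y)\in B\times P$ whose line has fewer than $h$ points is at least
$$
(|B|-O(h^2))N/3-O(N^2/h)\ge N^2/100.
$$
Each incidence accounts for fewer than $h$ of these pairs.
\end{proof}

\begin{theorem}[Weak structure theorem]\label{weak}
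There is a constant $\delta>0$ with the following property. Let $S$ be a set of $n$ points in $\PG_3(\R)$, no three collinear and at most $2n/3$ in any plane, with at most $Kn^2$ ordinary planes, where $1\le K\le cn$. Then $M(S_p)\ge\delta n$ for all but at most $n/20$ points $p\in S$.
\end{theorem}

\begin{proof}
Let $B$ be the set of $p\in S$ with $M(S_p)<\delta n$, and suppose that $|B|>n/20$.

We regard $\Gamma_p=\Gamma(S_p)$ as the graph cut out in the dual plane $p^*$ by the planes $q^*$, $q\in S\setminus\{p\}$. The line $p^*\cap q^*$ belongs to both $\Gamma_p$ and $\Gamma_q$. It carries the same vertices in both, namely the duals of the planes spanned by $p$, $q$ and a third point of $S$.

Consider the lines $p^*\cap q^*$ with $p,q\in B$, and count each vertex once for every such line on which it lies. Applying Lemma~\ref{manylines} to $S_p$ for each $p\in B$, we see that the total is at least $\alpha n^3$, where $\alpha>0$ is a constant independent of $\delta$.

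From each of these lines $p^*\cap q^*$, delete the vertices which fail to be very good in $\Gamma_p$ or in $\Gamma_q$. The sets $S_p$ span at most $3Kn^2$ ordinary lines in total. By Lemma~\ref{euler} we make $O(Kn^2)$ deletions, and what remains can be split into $O(Kn^2)$ paths. Let $L\ge18^4$ be an integer constant. Cut each path into disjoint {\em blocks} of $L$ consecutive vertices, discarding fewer than $L$ vertices. If $c$ is small in terms of $L$, we obtain at least $\alpha n^3/(2L)$ blocks.

Claim. If $T$ is a block on $p^*\cap q^*$ then, in at least one of $\Gamma_p$ and $\Gamma_q$, at least $L-1$ vertices of $T$ are $L$-rich.

The vertices of $T$ are dual to $L$ planes through $p$ and $q$, each containing exactly two further points of $S$. Let $U$ be the set of these $2L$ points. Suppose that $U$ is covered by three planes through $p$, and also by three planes through $q$. Take one plane from each triple. If they are distinct they meet in a line, and if they are equal they contain both $p$ and $q$. In either case at most two points of $U$ lie on both. Hence $|U|\le18$, which is false.

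We may therefore assume that the projection of $U$ from $p$ is not covered by three lines. Since $T$ is a run in $\Gamma_p$, Lemma~\ref{strip} gives a real cubic containing all the points of its vertices. This cubic does not split into lines over $\C$, since its real points would then lie on three real lines. So it is a real irreducible cubic $\gamma$, or the union of a real irreducible conic $\gamma$ and a line $\ell$. In the second case, every vertex of $T$ other than $\ell^*$ has at most one of its points on $\ell$. In both cases, then, at least $L-1$ vertices of $T$ have two of their points on $\gamma$. As $L-1\ge L^{3/4}$, the curve $\gamma$ and the path $T$ show that these vertices are $L$-rich, and the claim follows.

Let $W_p$ be the set of $L$-rich vertices of $\Gamma_p$. A vertex of $W_p$ lies on three lines of $\Gamma_p$, and so in at most three of the blocks in $p^*$. The claim and Theorem~\ref{rich} give
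$$
\frac{\alpha n^3}7\le\frac{L-1}3\cdot\frac{\alpha n^3}{2L}\le\sum_{p\in B}|W_p|\le\delta n^3+O(n^3L^{-1/4}).
$$
With $\delta=\alpha/14$ and $L$ large enough, this is a contradiction.
\end{proof}

\section{Some lemmas on conics and cubics}

In this section we show that a planar set with few ordinary lines is determined, up to $O(K)$ points, once a positive proportion of it lies on an irreducible conic or cubic. For sets already known to lie almost entirely on a cubic, results of this kind are in \cite[Section 7]{GT}.

Suppose that a group acts on a set, and that $A$ is a non-empty finite subset. Write $\|g\|=|gA\setminus A|$. Then $\|g^{-1}\|=\|g\|$ and $\|gh\|\le\|g\|+\|h\|$. The next lemma rests on Freiman's argument \cite{Fr} for sets of doubling less than $\frac32$, and plays the role of \cite[Proposition A.5]{GT}.

\begin{lemma}\label{symmetry}
For each $\lambda\ge1$ there is a $\mu$ with the following property. Let $0<k\le|A|/\mu$ and $Y_0=\{g:\|g\|\le k\}$. Suppose that the set $\{g:\|g\|\le|A|/2\}$ is finite, of size at most $\lambda|Y_0|$. Then $Y_0$ lies in a finite subgroup $G$, and there is a $G$-invariant set $X$ with $|A\sd X|\le\mu k$.
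\end{lemma}

\begin{proof}
Choose $J$ with $(3/2)^J>\lambda$, and put $\mu=2^{J+2}$ and $Y_j=\{g:\|g\|\le2^jk\}$. Since $|Y_J|\le\lambda|Y_0|$, there is a $j<J$ with $|Y_{j+1}|<\frac32|Y_j|$. Put $Y=Y_j=Y^{-1}$ and $G=YY\subseteq Y_{j+1}$. If $g=yz$ with $y,z\in Y$, then $zY$ and $y^{-1}Y$ both lie in $G$, so
$$
|gY\cap Y|=|zY\cap y^{-1}Y|>|Y|/2.
$$
Thus $g^{-1}Y$ meets $hY$ for all $g,h\in G$, which gives $gh\in G$. So $G$ is a subgroup.

Let $X$ be the union of the $G$-orbits which have more than half of their points in $A$. Each point of $A\sd X$ lies in $A\sd gA$ for at least half of the elements $g\in G$. Hence $|A\sd X|\le4\max_{g\in G}\|g\|\le\mu k$.
\end{proof}

The following is a special case of a theorem of Solymosi and Tardos \cite{SoT}. Over the reals the proof is short.

\begin{lemma}\label{moebius}
If $A\subset\PG_1(\R)$ is finite and $|A|\ge6$, then there are $O(|A|)$ projectivities $g$ with $\|g\|\le|A|/2$.
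\end{lemma}

\begin{proof}
The points of $A$ cut the line into $|A|$ arcs, to each of which we give length one. Let $y_1,\ldots,y_k$ be the points of $A\cap g^{-1}A$ in cyclic order, so that $k\ge|A|/2$. The arcs from $y_i$ through $y_{i+1}$ to $y_{i+2}$ have total length $2|A|$, and so do their images under $g$. For at least $k/2$ values of $i$, therefore, both the arc and its image have length at most $16$. There are $O(|A|)$ ordered triples of distinct points of $A$ within an arc of length $16$. A pair of such triples determines at most one $g$, and each $g$ arises from at least $|A|/4$ pairs.
\end{proof}

Call a subset $D$ of $\PG_1(\R)$, with $|D|\ge4$, {\em regular} if it is an orbit of a finite group of orientation-preserving projectivities. Such a group is conjugate to a group of rotations. It is generated by the projectivity taking each point of $D$ to the next, so it is determined by $D$. It fixes exactly two complex points, which are conjugate; we call them the {\em poles} of $D$.

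\begin{lemma}\label{rigid}
If $D$ and $D'$ are regular and $|D\sd D'|<|D|/4$ then $D=D'$.
\end{lemma}

\begin{proof}
The points of $D\cap D'$ cut the line into $k>\frac34|D|$ arcs, and fewer than $k/3$ of these contain a point of $D\sd D'$. Hence some three consecutive arcs contain no such point. The generators for $D$ and $D'$ then agree at three points, so they are equal, and $D$ and $D'$ are the same orbit.
\end{proof}

In the next two lemmas, $\delta>0$ is fixed, and $c$ and the implied constants may depend on it. The set $P$ consists of $N$ points of $\PG_2(\R)$ and spans at most $KN$ ordinary lines, where $1\le K\le cN$. By Lemma~\ref{euler},
\begin{equation}\label{sumbeta}
\sum_{x\in P}(\beta(x)+1)=O(KN).
\end{equation}

\begin{lemma}\label{cubic}
If a real irreducible cubic $\gamma$ contains at least $\delta N$ points of $P$, then $P$ differs in $O(K)$ points from a closed coset on $\gamma$.
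\end{lemma}

\begin{proof}
Let $x\in P\setminus\gamma$. Every point of $P\cap\gamma$ is a point of some vertex on $x^*$, and a single vertex accounts for at most three of them. A run on $x^*$ accounts for at most nine, because the cubic of Lemma~\ref{strip} contains $x$ and so is not $\gamma$. Thus $\delta N\le12(\beta(x)+1)$, and (\ref{sumbeta}) gives $|P\setminus\gamma|=O(K)$.

Put $A=P\cap\gamma^\circ$, so that $|P\setminus A|=O(K)$. For $y\in A$, let $e(y)$ be the number of $z\in A$ with $\kappa-y-z\notin A$. For such a $z\ne y$, the line $yz$ has no third point in $A$, so it is ordinary or passes through a point of $P\setminus A$. Hence $\sum_y e(y)=O(KN)$, and for some $k=O(K)$ at least $\frac9{10}|A|$ points $y$ satisfy $e(y)\le k/2$.

Let $\gamma^\circ$ act on itself by translation. Since $|(y+A)\sd(\kappa-A)|=2e(y)$, we have $\|y-y'\|\le e(y)+e(y')$. So at least $\frac9{10}|A|$ elements $g$ have $\|g\|\le k$. On the other hand $\sum_g|(g+A)\cap A|=|A|^2$, so at most $2|A|$ elements have $\|g\|\le|A|/2$. Lemma~\ref{symmetry} gives a finite subgroup $H$ with $|H|\ge\frac9{10}|A|$, and a union $X$ of its cosets with $|A\sd X|=O(K)$. Comparing sizes, $X$ is a single coset $x+H$. Since $H$ is large, $\gamma$ is elliptic or acnodal. All but $O(KN)$ pairs $y,z\in X$ have $\kappa-y-z\in X$, and one such pair shows that $3x-\kappa\in H$.
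\end{proof}

\begin{lemma}\label{conic}
If a real irreducible conic $\gamma$ contains at least $\delta N$ points of $P$, then $P$ differs in $O(K)$ points from a B\"or\"oczky set.
\end{lemma}

\begin{proof}
Put $A=P\cap\gamma$ and $B=P\setminus\gamma$. Call a line {\em typical} if it contains exactly two points of $A$ and exactly one of $B$. For $x\in B$, let $e(x)$ be the number of $y\in A$ for which $xy$ is not typical. We divide the proof into three claims.

Claim 1. We have $\sum_{x\in B}e(x)=O(KN)$, and both $|A|$ and $|B|$ are $\frac12N+O(K)$.

Let $x\in B$, and consider a run on $x^*$ and its cubic. If the cubic does not contain $\gamma$, then the run accounts for at most six points of $A$. Otherwise the cubic is $\gamma\cup\ell$ with $x\in\ell$, and every vertex of the run other than $\ell^*$ is dual to a typical line. Any single vertex accounts for at most two points of $A$. Hence $e(x)\le8(\beta(x)+1)$, and the first assertion follows from (\ref{sumbeta}).

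Exactly $\sum_{x\in B}(|A|-e(x))$ ordered pairs of distinct points of $A$ span a typical line. Any other such pair spans an ordinary line or a non-typical line through a point of $B$, so there are $O(KN)$ other pairs. Thus $|A|(|A|-1)=|A||B|+O(KN)$. Dividing by $|A|\ge\delta N$ proves the claim.

Claim 2. After a projective transformation, $\gamma$ is the unit circle and $A$ differs in $O(K)$ points from the vertex set $R$ of an inscribed regular polygon.

Identify the real points of $\gamma$ with $\PG_1(\R)$. For $x\in B$, let $\iota_x$ be the projective involution of $\gamma$ which exchanges the two points on each secant through $x$. Distinct points give distinct involutions, and $\|\iota_x\|\le e(x)$. By Claim 1, at least $\frac9{10}|B|$ of them have $\|\iota_x\|\le k$, for some $k=O(K)$. By Lemmas~\ref{symmetry} and~\ref{moebius}, these involutions lie in a finite group $G$, and $|A\sd R|=O(K)$ for some $G$-invariant set $R\subset\gamma$.

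A finite subgroup of $\mathrm{PGL}_2(\R)$ preserves a positive definite quadratic form up to scalars. So we may assume that $\gamma$ is the unit circle and that $G$ acts by Euclidean isometries. Having more than one involution, $G$ is dihedral, of order $2m$ say, and $m+1\ge\frac9{10}|B|$. Its orbits on the circle have size $2m$, apart from two regular $m$-gons. Since $0<|R|<2m$, the set $R$ is one of these $m$-gons. This proves the claim, with $m=\frac12N+O(K)$.

Claim 3. If $D$ is the set of points at infinity on the chords of $R$, then $|B\sd D|=O(K)$.

A projectivity of $\gamma$ preserving $R$ preserves or reverses its cyclic order, and so belongs to $G$. Hence $\iota_xR=R$ only if $x\in D$ or $x$ is the centre of the circle. For any other $x\in B$, the sets $R$ and $\iota_xR$ are distinct regular sets, and Lemma~\ref{rigid} gives
$$
m/4\le|R\sd\iota_xR|\le2e(x)+2|A\sd R|.
$$
So $e(x)\ge N/20$, and by Claim 1 there are $O(K)$ such points $x$. Thus $|B\setminus D|=O(K)$. Since $|B|=|D|+O(K)$, the claim and the lemma follow.
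\end{proof}

\section{The main structure theorem}

We prove three lemmas, one for each case of Theorem~\ref{main}. The first uses the following quantitative trisecant lemma of Lin and Swanepoel. It combines \cite[Lemmas 2.8 and 2.10]{LS1} for $d=3$ with \cite[Lemmas 2.2 and 2.4]{LS2} for $d\ge4$.

\begin{theorem}\label{trisecant}
Let $\gamma$ be an irreducible non-planar curve of degree at most $e$ in $\PG_d(\C)$, $d\ge3$.
\begin{enumerate}
\item[(i)] For all but $O(e^4)$ points $r\in\gamma$, projection from $r$ is generically one-to-one on $\gamma$.
\item[(ii)] Let $\gamma'\ne\gamma$ be an irreducible curve of degree at most $e$, non-planar if $d\ge4$. For all but $O(e^2)$ points $r\in\gamma$, the projections of $\gamma$ and $\gamma'$ from $r$ have different closures.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{typeone}
Let $d\ge3$ and $1\le K\le cn$. Let $S$ be a set of $n$ points in $\PG_d(\R)$, any $d$ of which span a hyperplane, with at most $Kn^{d-1}$ ordinary hyperplanes. Suppose that $S_p$ differs in at most $K$ points from a closed coset, for at least $n/10$ points $p\in S$. Then $S$ differs in $O(K)$ points from a closed coset.
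\end{lemma}

\begin{proof}
Let $S'$ be the set of these points. For $p\in S'$, let $X_p$ be the coset, $\gamma_p$ its curve, and $Z_p$ the complex cone over $\gamma_p$ with vertex $p$. This cone is an irreducible surface of degree $d$ containing all but at most $K$ points of $S$.

Claim 1. All but $O(K)$ points of $S$ lie on an irreducible real curve $\gamma$ of degree $d+1$ which spans the space. All but $O(1)$ points $r\in S'\cap\gamma$ are smooth points from which $\gamma$ projects birationally onto $\gamma_r$.

Take distinct $p,q\in S'$. An irreducible surface which is a cone with two different vertices is a plane, so $Z_p\ne Z_q$. By B\'ezout's theorem, $Z_p\cap Z_q$ consists of curves and points of total degree at most $d^2$. Let $\gamma$ be the union of those components which contain more than $K+d^3$ points of $S$. Then $|S\setminus\gamma|=O(K)$, and no component of $\gamma$ is a line.

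For any $r\in S'$, each component of $\gamma$ has more than $d^3$ points on $Z_r$. It therefore lies in $Z_r$, and its projection from $r$ has closure $\gamma_r$. In particular, every component is non-planar if $d\ge4$. Some component $\gamma'$ contains at least $n/(20d^2)$ points of $S'$. It spans the space, because its projection from one of these points spans $\PG_{d-1}$. Theorem~\ref{trisecant}(ii) now shows that $\gamma'$ is the only component of $\gamma$.

The curve $\gamma$ has $O(1)$ singular points, so Theorem~\ref{trisecant}(i) gives the second assertion of the claim. Birational projection from a smooth point lowers the degree by one, so $\gamma$ has degree $d+1$. It shares more than $(d+1)^2$ points with its complex conjugate, so it is real. Claim 1 is proven.

For $r$ as in Claim 1, projection extends to a real birational morphism $f_r:\gamma\to\gamma_r$. This is bijective over the smooth points of $\gamma_r$, so
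\begin{equation}\label{lift}
|S\sd f_r^{-1}(X_r)|=O(K).
\end{equation}

Claim 2. The morphism $f_r$ is an isomorphism.

A birational morphism of irreducible projective curves is an isomorphism unless the source has smaller arithmetic genus than the target. So suppose that $\gamma$ has arithmetic genus zero. Having real points, it is isomorphic over $\R$ to the projective line. For every $r$ as in Claim 1, $f_r$ is then the normalisation of $\gamma_r$, and $\gamma_r$ is acnodal. The set $f_r^{-1}(X_r)$ is regular, and its poles are the two points $z_r,\bar z_r$ of $\gamma$ above the acnode. These have the same projection from $r$, so $r$ lies on the line joining them. By (\ref{lift}) and Lemma~\ref{rigid}, the set $f_r^{-1}(X_r)$ does not depend on $r$, and so neither does this line. Thus $S$ has three collinear points, a contradiction.

By Claim 2, $\gamma$ is an elliptic or acnodal curve of arithmetic genus one, and $X=f_r^{-1}(X_r)$ is a coset $x+H$ of a finite subgroup of $\gamma^\circ$. In view of (\ref{lift}), one more claim completes the proof.

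Claim 3. The coset $X$ is closed.

Otherwise $(d+1)x-\kappa\notin H$, and no hyperplane contains $d+1$ points of $X$. Then $S\cap X$ spans $\binom{n-O(K)}d$ different hyperplanes. Only $O(Kn^{d-1})$ of them contain a point of $S\setminus X$, and the rest are ordinary. This is impossible for $K\le cn$.
\end{proof}

\begin{lemma}\label{typetwo}
Let $1\le K\le cn$ and let $S$ be a set of $n$ points in $\PG_3(\R)$, no three collinear. Suppose that $S_p$ differs in at most $K$ points from a B\"or\"oczky set, for at least $4n/5$ points $p\in S$. Then $S$ differs in $O(K)$ points from a prism or an anti-prism.
\end{lemma}

\begin{proof}
Let $S'$ be the set of these points. Half of a B\"or\"oczky set is collinear, so each point of $S'$ lies in a plane containing $\frac12n+O(K)$ points of $S$. Let $\pi_1$ be one such plane, choose $q\in S'\setminus\pi_1$, and let $\pi_2$ be such a plane through $q$. The line $\ell=\pi_1\cap\pi_2$ contains at most two points of $S$, so $\pi_1\cup\pi_2$ contains all but $O(K)$ of them.

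Project from $q$ onto $\pi_1$, and let $R_1\cup D_1$ be the corresponding B\"or\"oczky set. Since $\frac12n-O(K)$ points are projected into $\ell$, the line containing $D_1$ is $\ell$. Hence $|(S\cap\pi_1)\sd R_1|=O(K)$. Now choose $r\in S'\cap R_1$ and project from $r$ onto $\pi_2$. In the same way we obtain a B\"or\"oczky set $R_2\cup D_2$ with $D_2\subset\ell$ and $|(S\cap\pi_2)\sd R_2|=O(K)$. The other points of $S\cap R_1$ are projected from $r$ into $D_1$, so $|D_1\sd D_2|=O(K)$. Both are regular subsets of $\ell$, and Lemma~\ref{rigid} gives $D_1=D_2$. Let $m$ be the size of this set.

The conic through $R_j$ meets $\ell$ in the poles of $D_j$. Choose real coordinates in which $\pi_1$ is $X_3=0$, $\pi_2$ is $X_4=0$ and the poles are $(1,\pm i,0,0)$. In the affine coordinates $(X_1/X_4,X_2/X_4)$ and $(X_1/X_3,X_2/X_3)$ respectively, the two conics are circles, and $R_1$ and $R_2$ are regular $m$-gons. By adding multiples of $X_3$ and $X_4$ to $X_1$ and $X_2$, and rescaling $X_3$ and $X_4$, we can make both circles the unit circle. The polygons have the same chord directions, so they differ by a rotation through a multiple of $\pi/m$. Thus $R_1\cup R_2$ is a prism or an anti-prism.
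\end{proof}

The last of the three lemmas is a direct count of the kind used in \cite[Section 7]{Ball}.

\begin{lemma}\label{typethree}
Let $S$ be a set of $n$ points in $\PG_3(\R)$, no three collinear. If exactly $a$ of them lie outside a plane $\pi$, then $S$ spans at least $\frac12a(n-a)(n-2a)$ ordinary planes.
\end{lemma}

\begin{proof}
Put $m=n-a$ and fix $x\in S\setminus\pi$. The plane through $x$ and two points of $S\cap\pi$ is ordinary unless it contains another point $x'\in S\setminus\pi$. The line $xx'$ meets $\pi$ in a point not in $S$, which is collinear with at most $m/2$ pairs from $S\cap\pi$. Summing over $x$, we find at least $a\big(\binom m2-(a-1)\frac m2\big)=\frac12am(m-a)$ ordinary planes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
If $K>cn$ then (iii) holds for any plane, provided $C\ge1/c$. So assume $K\le cn$. If some plane contains more than $2n/3$ points of $S$, then by Lemma~\ref{typethree} it contains all but at most $9K$ of them, and we have (iii).

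Otherwise Theorem~\ref{weak} applies. At most $n/20$ points of $S$ lie on more than $60Kn$ ordinary planes. So for at least $9n/10$ points $p$, the set $S_p$ spans at most $60Kn$ ordinary lines and has $M(S_p)\ge\delta n$. By Lemmas~\ref{cubic} and~\ref{conic}, each of these sets differs in $O(K)$ points from a closed coset or a B\"or\"oczky set. If the first occurs for at least $n/10$ points, then Lemma~\ref{typeone}, with $K$ replaced by a constant multiple, gives (i). If not, Lemma~\ref{typetwo} gives (ii) in the same way.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{higher}]
As in \cite{LS2}, we use induction on $d$, starting from Theorem~\ref{main}. We may assume $K\le cn$. At least $n/2$ points $p\in S$ lie on at most $2dKn^{d-2}$ ordinary hyperplanes. For each of them, $S_p$ differs in $O(K)$ points from one of the examples in dimension $d-1$. If one of these examples lies in a hyperplane, then all but $O(K)$ points of $S$ lie in a hyperplane and we are done.

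Suppose that $d=4$ and the example for $p$ is a prism or an anti-prism. Then two hyperplanes through $p$ each contain $\frac12n+O(K)$ points of $S$. Distinct hyperplanes share at most three points of $S$, so every other hyperplane contains $O(K)$ points. The two hyperplanes therefore do not depend on $p$, and there are at most three such points $p$.

In all remaining cases the example is a closed coset, and Lemma~\ref{typeone} applies.
\end{proof}

\section{The detailed structure theorem}

To prove Theorem~\ref{detailed}, we show that the added and removed points contribute almost independently. We need the following theorem of Raz, Sharir and de Zeeuw \cite[Theorem 6.1]{RSZ}, which sharpens one of Elekes and Szab\'o \cite{ES}.

\begin{theorem}\label{triples}
Let $\gamma_1,\gamma_2,\gamma_3$ be irreducible curves of bounded degree in $\C^2$, not necessarily distinct, whose union is neither a line nor a cubic. If $P_i\subset\gamma_i$ and $|P_i|\le n$, then $P_1\times P_2\times P_3$ contains $O(n^{11/6})$ collinear triples of distinct points.
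\end{theorem}

\begin{proof}[Proof of Theorem~\ref{detailed}]
We have $a+b=o(n)$. In case (iii), the number of ordinary planes lies between the bound of Lemma~\ref{typethree} and $a\binom n2$, as required.

In cases (i) and (ii), put $Y=S\cap X$. The base planes in case (ii) are not ordinary, and we leave them out of all the counts below. Every other plane contains at most four points of $X$.

Claim. Each $x\in S\setminus X$ lies on $O(n^{11/6}+bn)=o(n^2)$ planes containing at least three points of $Y$.

Projection from $x$ is injective on $Y$, and these planes give collinear triples in the image. In case (i), the image lies on an irreducible curve of degree two, three or four. Theorem~\ref{triples} applies unless the degree is three, which happens only if $x$ is a smooth point of the quartic. But then no plane through three points of $X$ contains $x$, since $X$ is closed.

In case (ii), if $x$ is in neither base plane, the image lies on one or two irreducible conics and Theorem~\ref{triples} applies again. Suppose instead that $x$ is in the plane of the polygon $R_1$, and let $R_2$ be the other polygon. As $S$ has no three collinear points, a plane of the kind we are counting contains exactly one point $y\in Y\cap R_1$, and two points of $R_2$. The line $xy$ then meets the common line of the base planes on a chord of $R_2$. By Section~\ref{examples}, either $xy$ is tangent to the conic through $R_1$, or it contains a second vertex of $R_1$, which must lie in $X\setminus S$. There are at most $b+2$ such lines through $x$, and each lies in at most $n$ of the planes. This proves the claim.

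We first count the ordinary planes of $S$ whose three points are in $Y$. Put $(\lambda,\mu)=(\frac12,\frac16)$ in case (i) and $(\lambda,\mu)=(\frac14,\frac18)$ in case (ii). A plane containing exactly three points of $Y$ is either an ordinary plane of $X$ with no point in $X\setminus S$, or a four-point plane of $X$ with exactly one point in $X\setminus S$. By Section~\ref{examples}, there are
$$
(\lambda+b\mu)n^2+O((b+1)^2n)
$$
of these. By the claim, all but $a\cdot o(n^2)$ of them are ordinary planes of $S$.

Next let $x\in S\setminus X$ lie in exactly $j$ base planes, where $j=0$ in case (i). There are $(\frac12-\frac j8+o(1))n^2$ pairs from $Y$ which, together with $x$, span a plane other than a base plane. By the claim, only $o(n^2)$ of these pairs give a plane containing a third point of $Y$. Only $O(an)$ give a plane containing another point of $S\setminus X$. The remaining pairs give distinct ordinary planes.

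Finally, $O(a^2n)$ ordinary planes contain two or more points of $S\setminus X$. The total is $wn^2+(1+a+b)\,o(n^2)$. Since $a_1+a_2\le2a$, we have $w\ge\frac18(1+a+b)$, and the formula follows.

In all three cases $w\ge\frac18(a+b)$, so $a+b\le(8+o(1))K$. For sharpness, remove $b$ points from a prism, where $b\to\infty$ and $b=o(n)$. The resulting set has $K=(\frac18+o(1))b$. By B\'ezout's theorem and Lemma~\ref{rigid}, no other example is within $o(n)$ points of it.
\end{proof}

\section{Ordinary circles}

A circle is {\em ordinary} for a planar set if it contains exactly three of its points. Sets with at most $Kn^2$ ordinary circles were described in \cite{LMMSSZ} for $n\ge\exp\exp(CK^C)$, in \cite{Ball} for $K=o(n^{1/7})$, and in \cite{LS1} for $n\ge CK^8$. The stereographic projection used in the last two articles now gives a result for every $K$.

\begin{theorem}
Let $K\ge1$ and let $P$ be a set of $n$ points in $\R^2$ with at most $Kn^2$ ordinary circles. Then $P$ differs in $O(K)$ points from a subset of a line or circle, or from the stereographic image of a closed coset, prism or anti-prism lying on the sphere. In particular, some curve of degree at most four contains all but $O(K)$ points of $P$.
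\end{theorem}

\begin{proof}
We may assume $K\le cn$. Let $S$ be the preimage of $P$ on the sphere, so that no three points of $S$ are collinear. Its ordinary planes correspond to the ordinary circles of $P$ and to the three-point lines of $P$, of which there are at most $n^2/6$. Apply Theorem~\ref{main} with $K+1$ in place of $K$. In case (iii), $X$ projects into a line or a circle. In cases (i) and (ii), each component of the quartic curve containing $X$ has more than eight points on the sphere, and so lies on it. The projection of this curve has degree at most four.
\end{proof}

\section*{Appendix}

Here we prove Lemma~\ref{strip}, by the argument of \cite[Section 4]{GT}. We use Chasles' theorem: if two triples of lines meet in nine distinct points, then a cubic through eight of these points contains all nine.

\begin{lemma}\label{hexagon}
Let $v$ be a good vertex, with neighbours $z_1,\ldots,z_6$ in cyclic order. Let $E(v)\subseteq P$ consist of the points dual to the three lines through $v$ and to the six lines $z_iz_{i+1}$, indices modulo six. These nine points are distinct, and a cubic through eight of them contains the ninth.
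\end{lemma}

\begin{proof}
If $z_i=z_{i+3}$, then a line of the arrangement has just two vertices, both of degree six, and so $N=5$. Hence the $z_i$ are distinct. None of the six side lines $z_iz_{i+1}$ passes through $v$. Consecutive side lines are distinct, because three consecutive edges at a vertex $z_i$ of degree six lie on different lines. Two non-consecutive side lines contain between them a pair $z_i,z_{i+3}$, so if they were equal they would pass through $v$. Thus the nine lines are distinct. They are the lines joining one of $z_1,z_3,z_5$ to one of $z_2,z_4,z_6$, so Chasles' theorem applies to their duals.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{strip}]
Let the run be $v_1,\ldots,v_m$, on the line $p_0^*$. Any nine points lie on a cubic, so we may assume $m\ge5$. Let $v_0$ and $v_{m+1}$ be the next vertices along the line at the two ends. Choose a side of the line continuously along $v_0,\ldots,v_{m+1}$. For $0\le j\le m$, let $w_j$ be the third vertex of the triangle on the edge $v_jv_{j+1}$ on that side, and $w_j'$ the third vertex on the other side. All these vertices are good. For $1\le j\le m$, the neighbours of $v_j$ are, in cyclic order,
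$$
v_{j+1},\ w_j,\ w_{j-1},\ v_{j-1},\ w'_{j-1},\ w'_j .
$$

For $0<j<m$, the edges from $w_j$ to $w_{j-1},v_j,v_{j+1},w_{j+1}$ are consecutive, so the first and last lie on the same line. Hence all the $w_j$ lie on a line $p_1^*$. In the same way, all the $w_j'$ lie on a line $p_{-1}^*$, and the third vertices of the triangles on the far side of the edges $w_jw_{j+1}$ lie on a line $p_2^*$.

For $0\le j\le m+1$, let $q_j^*$ be the line through $w'_{j-1},v_j,w_j$ and let $r_j^*$ be the line through $w_{j-1},v_j,w_j'$, ignoring any vertex whose index is out of range. The points of $v_j$ are $p_0,q_j,r_j$, and those of $w_j$ are $p_1,q_j,r_{j+1}$. Therefore
\begin{align*}
E(v_j)&=\{p_{-1},p_0,p_1,\ q_{j-1},q_j,q_{j+1},\ r_{j-1},r_j,r_{j+1}\}&&(1\le j\le m),\\
E(w_j)&=\{p_0,p_1,p_2,\ q_{j-1},q_j,q_{j+1},\ r_j,r_{j+1},r_{j+2}\}&&(1\le j<m).
\end{align*}
Take a real cubic through $p_{-1},p_0,p_1,p_2,q_0,q_1,q_2,r_0,r_1$. By Lemma~\ref{hexagon} at $v_1$, it contains $r_2$. For $j=1,\ldots,m-1$ in turn, Lemma~\ref{hexagon} at $w_j$ shows that it contains $r_{j+2}$, and then Lemma~\ref{hexagon} at $v_{j+1}$ shows that it contains $q_{j+2}$. So it contains the points of every $v_j$.
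\end{proof}

\begin{thebibliography}{99}

\bibitem{Ball} S. Ball, On sets defining few ordinary planes, {\em Discrete Comput. Geom.} {\bf 60} (2018), 220--253.

\bibitem{BJ} S. Ball and E. Jimenez, On sets defining few ordinary solids, arXiv:1808.06388.

\bibitem{CF} B. Chazelle and J. Friedman, A deterministic view of random sampling and its use in geometry, {\em Combinatorica} {\bf 10} (1990), 229--249.

\bibitem{CEGSW} K. L. Clarkson, H. Edelsbrunner, L. J. Guibas, M. Sharir and E. Welzl, Combinatorial complexity bounds for arrangements of curves and spheres, {\em Discrete Comput. Geom.} {\bf 5} (1990), 99--160.

\bibitem{ES} G. Elekes and E. Szab\'o, On triple lines and cubic curves: the orchard problem revisited, arXiv:1302.5777.

\bibitem{Fr} G. A. Freiman, Groups and the inverse problems of additive number theory (Russian), in {\em Number-theoretic studies in the Markov spectrum and in the structural theory of set addition}, Kalinin. Gos. Univ., 1973, 175--183.

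\bibitem{GT} B. Green and T. Tao, On sets defining few ordinary lines, {\em Discrete Comput. Geom.} {\bf 50} (2013), 409--468.

\bibitem{LMMSSZ} A. Lin, M. Makhul, H. N. Mojarrad, J. Schicho, K. Swanepoel and F. de Zeeuw, On sets defining few ordinary circles, {\em Discrete Comput. Geom.} {\bf 59} (2018), 59--87.

\bibitem{LS1} A. Lin and K. Swanepoel, Ordinary planes, coplanar quadruples, and space quartics, {\em J. London Math. Soc.} {\bf 100} (2019), 937--956; arXiv:1808.10847.

\bibitem{LS2} A. Lin and K. Swanepoel, On sets defining few ordinary hyperplanes, {\em Discrete Analysis} 2020:4; arXiv:1808.10849.

\bibitem{Mat} J. Matou\v sek, {\em Lectures on Discrete Geometry}, Springer, 2002.

\bibitem{Mel} E. Melchior, \"Uber Vielseite der projektiven Ebene, {\em Deutsche Math.} {\bf 5} (1940), 461--475.

\bibitem{RSZ} O. E. Raz, M. Sharir and F. de Zeeuw, Polynomials vanishing on Cartesian products: the Elekes--Szab\'o theorem revisited, {\em Duke Math. J.} {\bf 165} (2016), 3517--3566.

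\bibitem{SoT} J. Solymosi and G. Tardos, On the number of $k$-rich transformations, in {\em Proc. 23rd Symposium on Computational Geometry}, ACM, 2007, 227--231.

\bibitem{SzT} E. Szemer\'edi and W. T. Trotter, Extremal problems in discrete geometry, {\em Combinatorica} {\bf 3} (1983), 381--392.

\end{thebibliography}

\end{document}
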